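\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newcommand{\p}[1]{\bigskip\noindent\emph{#1}.}
\newcommand{\cA}{\mathcal A}

\title{A planar emulator of $K_{1,2,2,2}$ branched over a single vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Negami's planar cover conjecture is equivalent to the assertion that $K_{1,2,2,2}$, the cone over the octahedron, has no finite planar cover. We construct a planar graph with a map to $K_{1,2,2,2}$ that is locally bijective over all six vertices of the octahedron and locally surjective over the cone point. So the conjecture becomes false once the covering condition is relaxed over a single vertex. We also show that every such graph, and in particular every planar cover, has a triangular face with a vertex whose rotation differs from that of the octahedron. We do not settle Negami's conjecture itself.
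\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite connected graph. An \emph{emulator} of $G$ is a nonempty finite graph $\tilde G$ together with a homomorphism $\pi:\tilde G\to G$ that maps the neighbors of each vertex $v$ onto the neighbors of $\pi(v)$. The emulator is \emph{branched over} a vertex $w$ of $G$ if this map of neighborhoods fails to be injective for some $v\in\pi^{-1}(w)$. A \emph{cover} is an emulator that is branched over no vertex.

Negami \cite{negami} conjectured in 1988 that $G$ has a planar cover if and only if it embeds in the projective plane. Fellows \cite{fellows} conjectured that a graph with a planar emulator has a planar cover. The graph $K_{1,2,2,2}$ is a forbidden minor for the projective plane \cite{ghw}, and work of Archdeacon, Fellows, Hlin\v{e}n\'y, and Negami reduces Negami's conjecture to showing that this one graph has no planar cover; see the survey \cite{survey}. Rieck and Yamashita \cite{ry} disproved Fellows' conjecture, and they also found a planar emulator of $K_{1,2,2,2}$. Chimani, Derka, Hlin\v{e}n\'y, and Klus\'a\v{c}ek \cite{cdhk} then found planar emulators for many other graphs that do not embed in the projective plane.

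These results leave open how much branching such an emulator needs. Our main result, Theorem~\ref{thm:main}, says that branching over one vertex suffices. As far as we know, it gives the first example of this kind. The number of vertices cannot be lowered further unless Negami's conjecture is false.

This falls short of deciding Negami's conjecture, which remains open. Annor, Nikolayevsky, and Payne \cite{anp} showed that a planar cover of $K_{1,2,2,2}$ has at least 14 sheets. They also proposed to prove the conjecture by excluding certain semicovers, in which the vertices of the outer face may have missing neighbors. Klav\'ik and Klav\'ikov\'a \cite{kk} recently showed that those semicovers exist. Our example relaxes the covering condition in a different way: no neighbor is missing anywhere.

\subsection*{Statement of the main theorem}
Let $O$ be the graph of the octahedron. Its vertices are $\pm1,\pm2,\pm3$, and $p$ is adjacent to $q$ when $|p|\neq|q|$. We obtain $K_{1,2,2,2}$ by joining a new vertex $0$, the \emph{apex}, to every vertex of $O$. We refer to $\pi(v)$ as the \emph{label} of $v$, and to $\pi^{-1}(O)$ as the \emph{octahedral part} of an emulator.

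\begin{theorem}\label{thm:main}
The graph $K_{1,2,2,2}$ has a connected planar emulator that is branched only over the apex. It has $546$ vertices, and its octahedral part is a connected $82$-sheeted cover of $O$.
\end{theorem}

\begin{corollary}
There is a connected graph that does not embed in the projective plane and has a planar emulator branched over only one vertex.
\end{corollary}

In particular, a proof of Negami's conjecture must use more about the vertices over the apex than the fact that each has neighbors with all six labels.

\subsection*{An obstruction}
Consider an emulator of $K_{1,2,2,2}$ that is embedded in the sphere and is not branched over any vertex of $O$. A vertex of the octahedral part has four neighbors in that part. We call the vertex \emph{untwisted} if their labels occur in a cyclic order of the form $p,q,-p,-q$, as they do in the octahedron. Otherwise we call it \emph{twisted}. This definition ignores the position of the edge to the apex.

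\begin{theorem}\label{thm:obs}
Let $\tilde G$ be an emulator of $K_{1,2,2,2}$ that is embedded in the sphere and is not branched over any vertex of $O$. Then some triangular face of $\tilde G$ has all three vertices in the octahedral part, with at least one of them twisted.
\end{theorem}

Theorem~\ref{thm:obs} applies to covers, and it excludes planar covers in which every vertex is untwisted. This may be compared with Negami's theorem on rotation compatible covers \cite{negamirot,kst}, whose hypothesis concerns the full rotation at every vertex. It also shows that the octahedral part in Theorem~\ref{thm:main} cannot be obtained by pulling back the octahedron along a branched covering of spheres.

Our example has 42 vertices at which the map of neighborhoods is not injective. This suggests the following question.

\begin{question}
Among the planar emulators of $K_{1,2,2,2}$ that are not branched over any vertex of $O$, what is the least number of vertices at which local injectivity fails?
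\end{question}

Negami's conjecture is the statement that the answer is positive.

\subsection*{Outline of the paper}
Sections~\ref{sec:cover}--\ref{sec:apex} prove Theorem~\ref{thm:main}. In Section~\ref{sec:cover} we define a graph $H$ and check that it covers $O$. In Section~\ref{sec:sphere} we embed $H$ in the sphere. In Section~\ref{sec:apex} we add the vertices over the apex. Section~\ref{sec:obs}, which is independent of these three, proves Theorem~\ref{thm:obs}.

The idea of assembling an emulator from pieces arranged on a cube or a related polyhedron goes back to \cite{ry,cdhk}. Discharging was applied to planar covers by Hlin\v{e}n\'y \cite{another}.

\section{A cover of the octahedron}\label{sec:cover}

In this section we define the octahedral part $H$ of our emulator and prove that it covers $O$ (Proposition~\ref{prop:cover}). The graph is drawn on a cube. There is a cluster of four triangles at each vertex of the cube, a strip of eight triangles along each half of an edge, and a strip of nine triangles across each corner of a face.

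\subsection{Darts and frames}
Let $D$ be the set of 24 directed edges of the cube, which we call \emph{darts}. Let $\iota:D\to D$ reverse each dart. Let $\rho:D\to D$ send each dart to the next one, in counterclockwise order, with the same initial vertex. Then $\phi=\rho^{-1}\iota$ advances a dart along the face on its left. We have
\begin{equation}\label{eq:rel}
\rho^3=\iota^2=(\rho^{-1}\iota)^4=1.
\end{equation}
The orbits of $\rho$, $\iota$, and $\phi$ correspond to the 8 vertices, 12 edges, and 6 faces of the cube.

A \emph{frame} is an ordered triple $(a,b,c)$ of vertices of $O$ with distinct absolute values.

\begin{lemma}\label{lem:frame}
There is a function $f$ from darts to frames such that, whenever $f(d)=(a,b,c)$, we have
\[
f(\rho d)=(b,c,a),\quad f(\rho^{-1}d)=(c,a,b),\quad f(\iota d)=(-c,b,-a),\quad f(\phi d)=(-a,-c,b).
\]
\end{lemma}

\begin{proof}
The group with generators $\rho,\iota$ and relations \eqref{eq:rel} is $S_4$. It acts transitively on the 24 darts, and hence simply transitively.

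Let $\rho$ and $\iota$ act on frames by $\rho(a,b,c)=(b,c,a)$ and $\iota(a,b,c)=(-c,b,-a)$. These maps have orders 3 and 2. The map $\rho^{-1}\iota$ sends $(a,b,c)$ to $(-a,-c,b)$, and its square sends $(a,b,c)$ to $(a,-b,-c)$. So the relations \eqref{eq:rel} hold, and $S_4$ acts on frames. Fix a dart $d_0$ and set $f(gd_0)=g(1,2,3)$ for $g\in S_4$.
\end{proof}

\subsection{The graph}
For each dart $d$ we take vertices
\[
t(d),\qquad x_0(d),\dots,x_9(d),\qquad y_0(d),\dots,y_{10}(d),
\]
subject to the identifications
\begin{equation}\label{eq:id}
x_9(d)=x_9(\iota d),\qquad y_0(d)=y_{10}(\phi d).
\end{equation}
This leaves $24\cdot22-12-24=492$ vertices. When the argument of a vertex is omitted, it is understood to be $d$. For each dart $d$ the graph $H$ has the following edges:
\begin{enumerate}
\item[(E1)] $x_ix_j$ for $0\le i<j\le 9$ with $j-i\le2$,
\item[(E2)] $y_iy_j$ for $0\le i<j\le 10$ with $j-i\le2$,
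\item[(E3)] the edges joining $t$ to $t(\rho d)$, to $x_0$, and to $x_0(\rho d)$, and
\item[(E4)] the edges $x_8y_1$ and $y_9\,x_1(\rho d)$.
\end{enumerate}
In total there are $24(17+19+3+2)=984$ edges.

\p{The labels} If $f(d)=(a,b,c)$, we give $t$ the label $a$, and we label the other vertices of $d$ as follows.
\[
\begin{array}{c|rrrrrrrrrrr}
i&0&1&2&3&4&5&6&7&8&9&10\\ \hline
x_i&-b&-c&-a&b&c&a&-b&-c&-a&b&\\
y_i&-b&c&a&b&-c&-a&-b&c&a&b&-c
\end{array}
\]
By Lemma~\ref{lem:frame}, the vertex $x_9(\iota d)$ receives the label $b$ and the vertex $y_{10}(\phi d)$ receives the label $-b$. The labels are therefore compatible with \eqref{eq:id}.

\begin{proposition}\label{prop:cover}
The labeling makes $H$ a connected $82$-sheeted cover of $O$.
\end{proposition}

\begin{proof}
We must check that a vertex with label $p$ has exactly four neighbors, and that they carry the four labels other than $\pm p$.

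In each row of the table above, any three consecutive entries form a frame, and entries three places apart are negatives of each other. This settles the vertices $x_2,\dots,x_7$ and $y_2,\dots,y_8$, whose neighbors are the two preceding and the two following vertices of the same row.

The remaining vertices appear in the next table. The labels of vertices belonging to darts other than $d$ are computed with Lemma~\ref{lem:frame}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|r|l|l}
\text{vertex}&\text{label}&\text{neighbors}&\text{their labels}\\ \hline
t&a&t(\rho d),\ t(\rho^{-1}d),\ x_0,\ x_0(\rho d)&b,\ c,\ -b,\ -c\\
x_0&-b&t,\ t(\rho^{-1}d),\ x_1,\ x_2&a,\ c,\ -c,\ -a\\
x_1&-c&x_0,\ x_2,\ x_3,\ y_9(\rho^{-1}d)&-b,\ -a,\ b,\ a\\
x_8&-a&x_6,\ x_7,\ x_9,\ y_1&-b,\ -c,\ b,\ c\\
x_9&b&x_7,\ x_8,\ x_7(\iota d),\ x_8(\iota d)&-c,\ -a,\ a,\ c\\
y_0&-b&y_1,\ y_2,\ y_8(\phi d),\ y_9(\phi d)&c,\ a,\ -a,\ -c\\
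y_1&c&y_0,\ y_2,\ y_3,\ x_8&-b,\ a,\ b,\ -a\\
y_9&b&y_7,\ y_8,\ y_{10},\ x_1(\rho d)&c,\ a,\ -c,\ -a
\end{array}
\]
Each $y_{10}$ is the vertex $y_0$ of another dart, so this accounts for all vertices. Thus $H$ covers $O$, with $492/6=82$ sheets.

The vertices of one dart span a connected subgraph. This subgraph is adjacent to that of $\rho d$ and meets that of $\iota d$. Since $\rho$ and $\iota$ generate a transitive group, $H$ is connected.
\end{proof}

\section{An embedding in the sphere}\label{sec:sphere}

Our next task is to embed $H$ in the sphere. We do this by listing the faces and computing the Euler characteristic.

\p{The triangles} For each dart $d$ we take the triangles
\[
x_ix_{i+1}x_{i+2}\ \ (0\le i\le7),\qquad y_iy_{i+1}y_{i+2}\ \ (0\le i\le 8),\qquad t\ t(\rho d)\ x_0(\rho d).
\]
For each orbit of $\rho$ we also take the triangle $t(d)\,t(\rho d)\,t(\rho^2d)$. This gives $24\cdot18+8=440$ triangles.

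\p{The long cycles} For each dart $d$ we take the cycles
\begin{align*}
A(d)&=\big(t,\ x_0,\ x_2,\ x_4,\ x_6,\ x_8,\ y_1,\ y_3,\ y_5,\ y_7,\ y_9,\ x_1(\rho d),\ x_0(\rho d)\big),\\
B(d)&=\big(y_0,\ y_1,\ x_8,\ x_9,\ x_7(\iota d),\ x_5(\iota d),\ x_3(\iota d),\ x_1(\iota d),\ y_9(\phi d)\big).
\end{align*}
That $B(d)$ is a cycle follows from \eqref{eq:id} and the identity $\rho\phi=\iota$. By \eqref{eq:id} again, the paths $(y_{10},y_8,y_6,y_4,y_2,y_0)$ of the four darts in an orbit $\omega$ of $\phi$ fit together into a cycle $C(\omega)$ of length 20. This gives $24+24+6=54$ long cycles.

\begin{proposition}\label{prop:sphere}
The graph $H$ has an embedding in the sphere whose faces are bounded by the $440$ triangles and the $54$ long cycles.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the complex obtained from $H$ by attaching a disk along each of these cycles.

We first claim that each edge lies on exactly two disks. The edges
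\[
x_ix_{i+1}\ \ (1\le i\le7),\qquad y_iy_{i+1}\ \ (1\le i\le8),\qquad t\ t(\rho d)
\]
lie on two triangles and no long cycle. The two edges in (E4) lie on no triangle, on one cycle of type $A$, and on one cycle of type $B$. Every other edge lies on one triangle and one long cycle, whose type is as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l}
A&t\,x_0,\quad t\,x_0(\rho d),\quad x_0x_1,\quad x_ix_{i+2}\ (i\text{ even}),\quad y_iy_{i+2}\ (i\text{ odd})\\
B&x_8x_9,\quad y_0y_1,\quad y_9y_{10},\quad x_ix_{i+2}\ (i\text{ odd})\\
C&y_iy_{i+2}\ (i\text{ even})
\end{array}
\]
This proves the claim.

We next claim that the link of each vertex $v$ is a single circle. By the first claim the link is a 2-regular graph without loops, whose vertices are the four edges at $v$. So it is enough to find three of these edges in one component of the link.

If $v$ is not of the form $x_0$, $x_9$, or $y_0$, then two triangles share an edge at $v$, and together they supply three such edges. If $v$ is $x_0$, $x_9$, or $y_0$, then $v$ lies on two triangles with no common edge. In these three cases, respectively, the cycle $A(d)$, $B(d)$, or $B(d)$ enters $v$ along one of the two triangles and leaves along the other. This proves the second claim.

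It follows that $\Sigma$ is a closed surface, and it is connected by Proposition~\ref{prop:cover}. Its Euler characteristic is $492-984+(440+54)=2$, so it is a sphere.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:apex}

In this section we place one vertex with label 0 in each of the 54 long faces. We begin by specifying the neighbors of these vertices.

Choose a set $D^+$ containing one dart from each orbit of $\iota$. For a dart $d$ and an orbit $\omega$ of $\phi$ we set
\begin{align*}
S_A(d)&=\{t,\ x_2,\ x_4,\ x_6,\ y_3,\ y_5,\ y_7,\ y_9,\ x_0(\rho d),\ x_1(\rho d)\},\\
S_B(d)&=\{y_0,\ y_1,\ x_8,\ x_7(\iota d),\ x_5(\iota d),\ x_3(\iota d)\},\\
S_C(\omega)&=\{y_2(e),\ y_4(e),\ y_6(e),\ y_8(e)\mid e\in\omega\},
\end{align*}
except that we also put $x_9$ in $S_B(d)$ when $d\in D^+$. These sets lie on the cycles $A(d)$, $B(d)$, and $C(\omega)$, respectively.

\begin{lemma}\label{lem:part}
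These $54$ sets partition the vertices of $H$, and each of them contains all six labels.
\end{lemma}

\begin{proof}
As $d$ varies, the sets $S_A(d)$ contain exactly once each vertex of the types
\[
t,\ x_0,\ x_1,\ x_2,\ x_4,\ x_6,\ y_3,\ y_5,\ y_7,\ y_9.
\]
The sets $S_B(d)$ do the same for $x_3,x_5,x_7,x_8,x_9,y_0,y_1$, and the sets $S_C(\omega)$ do so for $y_2,y_4,y_6,y_8$. This proves the first statement.

Let $f(d)=(a,b,c)$. In $S_A(d)$, the vertices $t,x_2,y_3,x_6,x_4,x_0(\rho d)$ have labels $a,-a,b,-b,c,-c$. The six listed vertices of $S_B(d)$ have labels $-b,c,-a,a,-c,b$.

Finally, suppose $d\in\omega$. The vertices $y_2,y_4,y_6$ of $d$ have labels $a,-c,-b$. Since $f(\phi^2d)=(a,-b,-c)$, those of $\phi^2d$ have labels $a,c,b$. The vertex $y_2(\phi d)$ has label $-a$. So $S_C(\omega)$ also contains all six labels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Embed $H$ in the sphere as in Proposition~\ref{prop:sphere}. Inside each long face place a new vertex with label 0, and join it within that face to every vertex of the corresponding set. The result is a connected plane graph with $492+54=546$ vertices, and the labeling is a homomorphism to $K_{1,2,2,2}$.

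By the first statement of Lemma~\ref{lem:part}, each vertex of $H$ has exactly one neighbor with label 0. Together with Proposition~\ref{prop:cover}, this shows that the map of neighborhoods is bijective at every vertex of $H$. By the second statement of the lemma, it is surjective at every new vertex.
\end{proof}

The new vertices have degree 10 in the 24 faces of type $A$, degree 7 in twelve faces of type $B$, degree 6 in the other twelve, and degree 16 in the 6 faces of type $C$. So local injectivity fails at exactly 42 vertices.

\section{Twisted vertices}\label{sec:obs}

In this section we prove Theorem~\ref{thm:obs} by discharging. We need two lemmas about a connected cover of $O$ embedded in the sphere. Such a graph is 4-regular, so its facial walks do not backtrack. We write $\ell(v)$ for the label of $v$.

\begin{lemma}\label{lem:repeat}
Let $p,u,v,q$ be consecutive vertices of a facial walk. Suppose that the face on the other side of $uv$ is a triangle, and that $u$ and $v$ are untwisted. Then $\ell(p)=\ell(q)$. In particular, the walk does not have length $4$ or $5$.
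\end{lemma}

\begin{proof}
Let $w$ be the third vertex of the triangle. The edges $uw,uv,up$ are consecutive at the untwisted vertex $u$, so $\ell(p)=-\ell(w)$. In the same way $\ell(q)=-\ell(w)$.

In a walk of length 4 the vertices $p$ and $q$ would be adjacent. In a walk of length 5 they would be distinct neighbors of one vertex. In both cases their labels would differ.
\end{proof}

\begin{lemma}\label{lem:six}
Let $(v_i)_{i\in\mathbb Z/L}$ be a facial walk on which all six labels occur. Then $\ell(v_i)=\ell(v_{i+3})$ for at most $L-6$ values of $i$.
\end{lemma}

\begin{proof}
It suffices to find, for each label $r$, an index $i$ with $\ell(v_i)=r\ne\ell(v_{i+3})$. If there were no such index, then $r$ would recur every three steps all the way around the walk. Each vertex of the walk would then have label $r$ or be adjacent to a vertex with label $r$. The label $-r$ could not occur, a contradiction.
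\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obs}]
By taking an innermost component, we may choose a component $J$ of the octahedral part and a face $F_0$ of $J$ that contains all of the other components. The graph $J$ is a connected cover of $O$. Let $\cA$ consist of $F_0$ and all faces of $J$ that contain a vertex with label 0. We record three properties.
\begin{enumerate}
\item Every vertex of $J$ has a corner in a face of $\cA$, namely the corner containing its edge to a vertex with label 0.
\item All six labels occur on each face of $\cA$ other than $F_0$. Indeed, a vertex with label 0 in such a face has all of its neighbors on the boundary of that face.
\item A face of $J$ that is not in $\cA$ is a face of $\tilde G$.
\end{enumerate}
Among the faces of $J$ not in $\cA$, call those of length 3 \emph{triangles} and those of length 4 or 5 \emph{small}. By (3), we need only show that some triangle has a twisted vertex. Suppose that none does.

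Let $T(v)$ be the number of corners at $v$ that belong to triangles. By (1) we have $T(v)\le3$. Give each vertex $v$ the charge $2-T(v)$, and give each face of length $L$ that is not a triangle the charge $L-6$. If $J$ has $n$ vertices, then it has $4n$ corners and $n+2$ faces. If $m$ of these faces are triangles, the total charge is
\[
(2n-3m)+(4n-3m)-6(n+2-m)=-12.
\]
We move charge according to two rules.
\begin{enumerate}
\item[(R1)] A vertex sends $1/2$ through each of its corners that lies in a small face.
\item[(R2)] A vertex with $T(v)=3$ takes 1 from the face at its fourth corner.
\end{enumerate}
By (1), the face in (R2) belongs to $\cA$.

We first claim that every vertex ends with nonnegative charge. By Lemma~\ref{lem:repeat}, no edge lies between a triangle and a small face. So a vertex with $T(v)\ge2$ has no corner in a small face, and it ends with charge 0. A vertex with $T(v)=1$ starts with charge 1 and has at most one such corner. A vertex with $T(v)=0$ starts with charge 2 and has at most four. The claim follows.

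We next claim that every face other than $F_0$ ends with nonnegative charge. A small face of length $L$ ends with $L-6+L/2\ge0$. A longer face outside $\cA$ keeps its charge $L-6\ge0$. Now let $(v_i)$ be the boundary walk of a face of $\cA$ other than $F_0$. If this face pays at the corner $v_i$, then there is a triangle on the other side of $v_iv_{i+1}$, and so $\ell(v_{i-1})=\ell(v_{i+2})$ by Lemma~\ref{lem:repeat}. By (2) and Lemma~\ref{lem:six}, this happens at most $L-6$ times. The claim follows.

Finally, $F_0$ pays at most once at each corner, so it ends with charge at least $-6$. The total charge is therefore at least $-6$, which is a contradiction.
\end{proof}

\end{document}
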